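\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}
\numberwithin{equation}{section}

\begin{document}

\title{Existence of equilibria for Mean Field Games with hard congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the Mean Field Game (MFG) with density constraint proposed
by Santambrogio in 2012, in which agents are pushed by the gradient of a
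pressure that keeps their density below $1$. Since the pressure acts on the
dynamics and not on the cost, the model falls outside the variational theory
of density-constrained MFGs, and the existence of equilibria has remained
open. When agents are subject to Brownian diffusion, we prove existence in
every dimension, for every time horizon and every convex Hamiltonian of at
most quadratic growth. For the original deterministic model, we prove
existence in dimension one, for arbitrary Lipschitz costs, by letting the
diffusion vanish. Both results start from a fixed point argument on bounded
velocity fields. The compactness needed afterwards comes from a duality
identity between the density and the value function in which the pressure
cancels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean Field Games (MFGs) were proposed by Lasry and Lions \cite{LL} and by
Huang, Malham\'e, and Caines \cite{HMC} to describe Nash equilibria among a
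continuum of identical agents. An equilibrium is encoded by a backward
Hamilton--Jacobi--Bellman equation for the value function $\varphi$ of an
agent, together with a forward equation for the density $\rho$ of the
population. Crowd motion is a standard application, and there the main
interaction is congestion.

Most models treat congestion in a soft way: crossing a dense region is
expensive \cite{AP}, or the admissible speed depends on the density
\cite{DMS}. \emph{Hard} congestion is instead the requirement $\rho\le1$. In
the crowd model of Maury, Roudneff-Chupin, and Santambrogio \cite{MRS}, it is
enforced by projecting the desired velocity field $V$ onto the cone of fields
that do not compress the saturated region $\{\rho=1\}$. The actual velocity is
then $V-\nabla p$, where the pressure $p$ is non-negative and vanishes outside
that region.

In \cite{San}, Santambrogio turned this model into a game. Each agent takes
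the pressure as given, moves in a domain $\Omega\subset\R^d$ according to
$y'=\alpha-\nabla p(t,y)$, and chooses the effort $\alpha$ so as to minimize
\[
\int_0^T\Big(\frac12|\alpha(t)|^2+f(y(t))\Big)\dd t+g(y(T)).
\]
(We use costs instead of payoffs, and we allow for a running cost $f$.) At
equilibrium, $p$ must be the pressure generated by the optimal efforts. This
leads to the system
\begin{equation}\label{first}
\left\{
\begin{aligned}
&\partial_t\rho-\nabla\cdot\big(\rho(\nabla\varphi+\nabla p)\big)=0,\\
&-\partial_t\varphi+\tfrac12|\nabla\varphi|^2+\nabla p\cdot\nabla\varphi=f(x),\\
&0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0,\\
&\rho(0)=\rho_0,\qquad\varphi(T)=g,
\end{aligned}
\right.
\end{equation}
in $(0,T)\times\Omega$, with no flux of mass through $\partial\Omega$. The
paper \cite{San} derives the system formally, analyzes an example, and leaves
the existence of solutions open.

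The same game can be played with noise. Agents then follow
$\mathrm dX_t=(\alpha_t-\nabla p(t,X_t))\dd t+\sqrt{2\nu}\dd B_t$, with
reflection on $\partial\Omega$, and we allow for a general running cost
$L(\alpha)+f(x,\rho)$. With $H(\xi)=\sup_\alpha\{-\alpha\cdot\xi-L(\alpha)\}$,
the system becomes
\begin{equation}\label{second}
\left\{
\begin{aligned}
&\partial_t\rho-\nu\Delta\rho+\nabla\cdot\big(\rho(V-\nabla p)\big)=0,
 \qquad -V\in\partial H(\nabla\varphi),\\
&-\partial_t\varphi-\nu\Delta\varphi+H(\nabla\varphi)
 +\nabla p\cdot\nabla\varphi=f(x,\rho),\\
&0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0,\\
&\rho(0)=\rho_0,\qquad\varphi(T)=g,
\end{aligned}
\right.
\end{equation}
with a no-flux condition for $\rho$ and a Neumann condition for $\varphi$.

The literature that followed \cite{San} went in two directions. The first
concerns the equation for $(\rho,p)$ when $V$ is \emph{prescribed}. For
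$\nu>0$ and bounded $V$, existence is due to M\'esz\'aros and Santambrogio
\cite{MS} and uniqueness to Di Marino and M\'esz\'aros \cite{DM}. More
recently, hard congestion has been coupled with a route choice of Hughes type,
in which agents react to the present density but do not anticipate the future
one \cite{EIJU}.

The second direction changes the game. Cardaliaguet, M\'esz\'aros, and
Santambrogio \cite{CMS} impose $\rho\le1$ in the convex minimization problem
associated with a potential MFG. The multiplier of the constraint is then a
\emph{price}, which is added to the cost and exerts no force on the agents.
This model is by now well understood: see \cite{LS} for the regularity of the
price and \cite{MSi} for a stationary second order version. These results do
not provide solutions of \eqref{first} or \eqref{second}. To our knowledge, no
general existence theorem is available for either system, even for $d=1$.

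The obstacle is the term $\nabla p\cdot\nabla\varphi$. The pressure is not a
function of the density, and it has no evident regularity in time. The natural
estimates bound $\nabla p$ and $\nabla\varphi$ in $L^2$ only. Along a sequence
of approximate solutions, we thus face a product of two weakly converging
factors, which has no sign.

We prove two results. Theorem~\ref{thm2} settles the existence problem for
\eqref{second}: there is a solution for every $\nu>0$, $d\ge1$, and $T>0$, and
every convex $H$ of at most quadratic growth. No smallness of the data,
monotonicity of $f$, or positivity of $\rho_0$ is required.
Theorem~\ref{thm1} settles it for \eqref{first} when $d=1$: for all Lipschitz
$f$ and $g$ there is a solution with $\varphi$ Lipschitz and $p$ Lipschitz in
space. We do not solve the deterministic problem in dimension $d\ge2$, and we
make no claim about uniqueness.

Our method comes from the work of Ducasse, Mazanti, and Santambrogio
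\cite{DMS} on minimal-time MFGs, from which we take two ideas. The first is
that diffusion and a density-dependent speed limit make a local,
non-variational game accessible to a fixed point argument on the velocity
field. We use it to build approximate solutions. The second is to
differentiate $\int\rho\varphi$ in time. The drift cancels in this classical
computation, which in \cite{DMS} gives
$\frac{\mathrm d}{\mathrm dt}\int\rho\varphi=-\int\rho$ and hence the decay of
the mass. In our setting the pressure is part of the drift, so it cancels too.
This remains true for the terms containing $\nabla\varphi$ in
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho\,\Phi(\varphi-z),
\]
whatever the nonlinearity $\Phi$ and the comparison function $z$. The
resulting estimates carry the weight $\rho$, which may degenerate. This is
harmless, because $\rho=1$ wherever the pressure acts.

Each theorem corresponds to a choice of $\Phi$ and $z$. For \eqref{second}, we
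combine the exponential test functions of Boccardo, Murat, and Puel \cite{BMP}
with the time regularization of Landes \cite{Lan}. For \eqref{first}, we take
$\Phi(s)=\nu e^{s/\nu}$ and let $z$ be a function of time and of the
cumulative mass, in the spirit of the exponential weights of Davies
\cite{Dav}. The use of the forward equation to obtain compactness for the
backward one has precedents in \cite{Eva,Por}.

Section~\ref{secprel} collects some facts on the two equations and proves the
duality identity. Section~\ref{secsecond} treats \eqref{second}.
Section~\ref{secfirst} establishes Lipschitz estimates independent of $\nu$
for $d=1$ and passes to the limit $\nu\to0$. An appendix verifies that the
solutions we construct are equilibria of the game.

\section{Preliminary results}\label{secprel}

Throughout, $\Omega\subset\R^d$ is open, bounded, and connected, with $C^2$
boundary, $T>0$, and $Q=(0,T)\times\Omega$. We write $L^2(H^1)$ for
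$L^2((0,T);H^1(\Omega))$, and similarly for other spaces. The initial density
satisfies
\begin{equation}\label{rho0}
0\le\rho_0\le1,\qquad 0<m:=\int_\Omega\rho_0<|\Omega|.
\end{equation}
The last inequality says that the domain is not completely full.

\subsection{Fokker--Planck equation with a density constraint}

Let $J\in L^2(Q;\R^d)$. We say that $\rho$ solves the \emph{continuity
equation with flux $J$} if $t\mapsto\rho(t)$ is weakly continuous from $[0,T]$
to $L^2(\Omega)$ and
\begin{equation}\label{cont}
\Big[\int_\Omega\rho\eta\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_\Omega\big(\rho\,\partial_t\eta+J\cdot\nabla\eta\big)
\end{equation}
for all $\eta\in H^1(Q)$ and $0\le t_1<t_2\le T$. This includes the no-flux
condition, and mass is conserved. If moreover $\rho\in L^2(H^1)$, then
$\rho\in C^0(L^2)$, and the usual chain rule allows us to test the equation
with any Lipschitz function of $\rho$.

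\begin{definition}\label{deffp}
Let $\nu\ge0$ and $V\in L^2(Q;\R^d)$. A pair $(\rho,p)$ is a \emph{constrained
flow} with desired velocity $V$ if $p$ and $\nu\rho$ belong to $L^2(H^1)$,
\[
0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0\qquad\text{a.e.\ in }Q,
\]
and $\rho$ solves the continuity equation with flux
$J=\rho(V-\nabla p)-\nu\nabla\rho$ and $\rho(0)=\rho_0$.
\end{definition}

Since $\nabla p=0$ a.e.\ on $\{p=0\}$, a constrained flow satisfies
$\rho\nabla p=\nabla p$. The next property is known (see \cite{DM}), and we
include its short proof.

\begin{lemma}\label{lemorth}
Let $(\rho,p)$ be a constrained flow with desired velocity $V$, and set
$\mathcal P_t=\{q\in H^1(\Omega):q\ge0,\ q(1-\rho(t))=0\}$. For a.e.\ $t$,
\begin{equation}\label{orth}
\int_\Omega\big(V(t)-\nabla p(t)\big)\cdot\nabla q=0
\qquad\text{for every }q\in\mathcal P_t.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in(0,T)$ be a Lebesgue point of $J:(0,T)\to L^2(\Omega;\R^d)$, and let
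$q\in\mathcal P_t$. The function $s\mapsto\int_\Omega q\rho(s)$ is at most
$\int_\Omega q$, with equality at $s=t$. Its derivative at $t$, which is
$\int_\Omega J(t)\cdot\nabla q$, therefore vanishes. Now $\nabla q=0$ a.e.\ on
$\{\rho(t)<1\}$. Moreover, for a.e.\ $t$, we have $J(t)=V(t)-\nabla p(t)$
a.e.\ on $\{\rho(t)=1\}$.
\end{proof}

As $p(t)\in\mathcal P_t$, it follows that $V(t)-\nabla p(t)$ is the $L^2$
projection of $V(t)$ onto the cone
$\{v:\int_\Omega v\cdot\nabla q\le0\text{ for all }q\in\mathcal P_t\}$.
Definition~\ref{deffp} thus agrees with the formulation by projection used in
\cite{MRS,San}.

\subsection{Hamilton--Jacobi--Bellman equation}

Let $\nu>0$. We denote by $\W$ the space of functions $\varphi\in L^2(H^2)$
with $\partial_t\varphi\in L^2(Q)$ and zero normal derivative on
$\partial\Omega$. It is continuously embedded in $C^0(H^1)$ and, by the
Aubin--Lions lemma \cite[Corollary~4]{Sim}, compactly embedded in $L^2(H^1)$.

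We use two classical facts about the Neumann problem
$-\partial_t\varphi-\nu\Delta\varphi=h$, $\varphi(T)=g\in H^1(\Omega)$. If
$h\in L^1(Q)$, a weak solution in $L^2(H^1)$ is given by Duhamel's formula, so
it is unique and belongs to $C^0(L^1)$. If $h\in L^2(Q)$, the solution belongs
to $\W$, with norm at most $C(\|h\|_{L^2}+\|g\|_{H^1})$.

\begin{proposition}\label{prophjb}
Let $g\in H^1(\Omega)\cap L^\infty(\Omega)$. Let $G:Q\times\R^d\to\R$ be
measurable and $K$-Lipschitz in its last variable, with $|G(t,x,0)|\le K_0$.
Then the problem
\[
-\partial_t\varphi-\nu\Delta\varphi+G(t,x,\nabla\varphi)=0,\qquad\varphi(T)=g,
\]
has a unique solution in $\W$. Its norm in $\W$ is bounded in terms of $K$,
$K_0$, $\nu$, $T$, $\Omega$, and $g$, and
$|\varphi|\le\|g\|_{L^\infty}+K_0T$.
\end{proposition}

\begin{proof}
Consider the map that sends $\widetilde\varphi$ to the solution of the heat
equation with source $-G(t,x,\nabla\widetilde\varphi)$. By the energy
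estimate, it is a contraction of $L^2(H^1)$ for a norm with a suitable
exponential weight in time. This gives existence, uniqueness, and a bound in
$L^2(H^1)$, hence in $\W$. The pointwise bound follows by testing with
$(\pm\varphi-\|g\|_{L^\infty}-K_0(T-t))_+$ and applying Gronwall's lemma.
\end{proof}

\subsection{A duality identity}

The following lemma is a nonlinear version of the computation of
$\frac{\mathrm d}{\mathrm dt}\int\rho\varphi$ in \cite{DMS}. What matters is
that the drift $W$ never multiplies $\nabla\varphi$ in \eqref{dual}.

\begin{lemma}\label{lemdual}
Let $\nu>0$ and $W\in L^\infty(Q;\R^d)$. Assume that
$\rho\in L^\infty(Q)\cap L^2(H^1)$ solves the continuity equation with flux
$J=\rho W-\nu\nabla\rho$. Let $\varphi\in\W\cap L^\infty(Q)$ and set
$\ell=-(\partial_t\varphi+\nu\Delta\varphi+W\cdot\nabla\varphi)$. Then
\begin{equation}\label{dualloc}
\rho\,\partial_t\varphi+J\cdot\nabla\varphi
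=-\rho\ell-\nu\nabla\cdot(\rho\nabla\varphi).
\end{equation}
Moreover, if $\Phi\in C^2(\R)$, $z\in H^1(Q)\cap L^\infty(Q)$, and
$w=\varphi-z$, then
\begin{equation}\label{dual}
\Big[\int_\Omega\rho\,\Phi(w)\Big]_0^T
=\int_Q\nu\rho\,\Phi''(w)\nabla\varphi\cdot\nabla w
-\int_Q\Phi'(w)\big(\rho\ell+\rho\,\partial_tz+J\cdot\nabla z\big).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{dualloc} follows from the definitions of $J$ and $\ell$.
Taking $\eta=\Phi(w)$ in \eqref{cont}, we see that the left-hand side of
\eqref{dual} equals
\[
\int_Q\Phi'(w)\big(\rho\,\partial_t\varphi+J\cdot\nabla\varphi
-\rho\,\partial_tz-J\cdot\nabla z\big).
\]
We insert \eqref{dualloc} and apply Green's formula. This is allowed because
$\rho\,\Phi'(w)\in L^2(H^1)$ and $\varphi\in\W$.
\end{proof}

\section{The MFG system with diffusion}\label{secsecond}

In this section $\nu>0$ is fixed and, besides \eqref{rho0}, we assume that
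\begin{equation}\label{hyp}
\begin{gathered}
H:\R^d\to\R\text{ is convex},\qquad H(\xi)\le C_H(1+|\xi|^2),\\
f\in C^0(\overline\Omega\times[0,1]),\qquad
g\in H^1(\Omega)\cap L^\infty(\Omega).
\end{gathered}
\end{equation}
This covers the Hamiltonian $\frac12|\xi|^2$ of \cite{San}, and also
$\kappa|\xi|$, which describes agents with maximal speed $\kappa$.

\begin{definition}\label{def2}
A triple $(\rho,p,\varphi)$ with
$\varphi\in L^\infty(Q)\cap L^2(H^1)\cap C^0(L^2)$ is a \emph{weak solution}
of \eqref{second} if the following holds. There is $V\in L^2(Q;\R^d)$ with
$-V\in\partial H(\nabla\varphi)$ a.e.\ such that $(\rho,p)$ is a constrained
flow with desired velocity $V$ and, for every
$\eta\in H^1(Q)\cap L^\infty(Q)$,
\begin{multline}\label{hjbweak}
\int_Q\Big(\varphi\,\partial_t\eta+\nu\nabla\varphi\cdot\nabla\eta
+\big(H(\nabla\varphi)+\nabla p\cdot\nabla\varphi-f(x,\rho)\big)\eta\Big)\\
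=\int_\Omega g\,\eta(T)-\int_\Omega\varphi(0)\eta(0).
\end{multline}
\end{definition}

As in \cite{DMS}, the field $V$ gives a meaning to the system at points where
$H$ is not differentiable. Proposition~\ref{propnash} shows that it is an
optimal response to $\rho$ and $p$.

\begin{theorem}\label{thm2}
Assume \eqref{rho0} and \eqref{hyp}. Then, for every $\nu>0$ and $T>0$,
System~\eqref{second} has a weak solution.
\end{theorem}

We first solve a game in which the constraint is penalized and all velocities
are bounded. For large $n\in\mathbb N$, we introduce the following objects.
\begin{itemize}
\item $H_n$ is the mollification at scale $1/n$ of
$\xi\mapsto\inf_{\zeta}\{H(\zeta)+n|\xi-\zeta|\}$. It is smooth and convex,
$|\nabla H_n|\le n$, and $H_n\to H$ locally uniformly. The infimum lies
between $H$ and a fixed affine minorant of $H$. Hence, by convexity,
\begin{equation}\label{Hn}
|H_n(\xi)|\le C(1+|\xi|^2),\qquad|\nabla H_n(\xi)|\le C(1+|\xi|),
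\end{equation}
with $C$ independent of $n$.
\item $P_n(r)=\sqrt{1+n^2(r-1)_+^2}-1$. This function is $C^1$, Lipschitz, and
non-decreasing, it vanishes for $r\le1$, and $P_n(r)\ge n(r-1)_+-1$.
\item $\Pi_n$ is the projection of $\R^d$ onto the closed ball of radius $2n$
centered at $0$.
\item $\chi(r)=\min\{1,(2-r)_+\}$ is a speed limit, which stops agents at
density $2$.
\end{itemize}
We also set $f(x,r)=f(x,1)$ for $r>1$.

\begin{proposition}\label{propapprox}
There exist $\rho_n\in L^2(H^1)$, with $0\le\rho_n\le2$, and $\varphi_n\in\W$
with the following properties. Set
\[
p_n=P_n(\rho_n),\qquad b_n=\Pi_n(\nabla p_n),\qquad
V_n=-\chi(\rho_n)\nabla H_n(\nabla\varphi_n).
\]
Then $\rho_n$ solves the continuity equation with flux
$J_n=\rho_n(V_n-b_n)-\nu\nabla\rho_n$ and $\rho_n(0)=\rho_0$, and
\begin{equation}\label{hjbn}
-\partial_t\varphi_n-\nu\Delta\varphi_n+\chi(\rho_n)H_n(\nabla\varphi_n)
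+b_n\cdot\nabla\varphi_n=f(x,\rho_n),\qquad\varphi_n(T)=g.
\end{equation}
Moreover, $\|\varphi_n\|_{L^\infty}$ is bounded independently of $n$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the closed convex subset of $L^2(Q)\times L^2(Q;\R^d)$
made of the pairs $(r,U)$ with $0\le r\le2$ and $|U|\le n$. Given
$(r,U)\in\mathcal B$, put
\[
A_r(\xi)=\nu\xi+r\,\Pi_n\big(P_n'(r)\xi\big).
\]
This field is Lipschitz in $\xi$ and vanishes at $\xi=0$. Since $\Pi_n$ is
monotone and $P_n'\ge0$, it satisfies
$(A_r(\xi)-A_r(\zeta))\cdot(\xi-\zeta)\ge\nu|\xi-\zeta|^2$. By the theory of
monotone parabolic equations \cite[Chapter~2]{Lio}, there is a unique
$\rho\in L^2(H^1)$ solving the continuity equation with flux
$r\chi(r)U-A_r(\nabla\rho)$ and $\rho(0)=\rho_0$. Let
$b=\Pi_n(P_n'(r)\nabla\rho)$, and let $\varphi$ be given by
Proposition~\ref{prophjb} with $G=\chi(r)H_n(\xi)+b\cdot\xi-f(x,r)$. We define
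\[
\mathcal S(r,U)=\big(\min\{\rho_+,2\},\,-\nabla H_n(\nabla\varphi)\big)
\in\mathcal B.
\]

The norms of $\rho$ in $L^2(H^1)$, of $\partial_t\rho$ in $L^2((H^1)')$, and
of $\varphi$ in $\W$ are bounded independently of $(r,U)$. By the
Aubin--Lions lemma, $\mathcal S(\mathcal B)$ is relatively compact.

To check continuity, let $(r^j,U^j)\to(r,U)$ in $\mathcal B$, and denote by
$\rho^j,b^j,\varphi^j$ the corresponding functions. Testing the difference of
the equations with $\rho^j-\rho$ gives
\[
\nu\|\nabla(\rho^j-\rho)\|_{L^2}
\le\|A_{r^j}(\nabla\rho)-A_r(\nabla\rho)\|_{L^2}
+\|r^j\chi(r^j)U^j-r\chi(r)U\|_{L^2},
\]
and the right-hand side tends to $0$ by dominated convergence. As $\rho^j$ and
$\rho$ have the same mass, $\rho^j\to\rho$ in $L^2(H^1)$, and so $b^j\to b$ in
$L^2$. Any limit point of $(\varphi^j)$ in $L^2(H^1)$ then solves the equation
defining $\varphi$. By uniqueness and compactness, $\varphi^j\to\varphi$ in
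$L^2(H^1)$. Thus $\mathcal S$ is continuous, and Schauder's theorem provides a
fixed point $(r,U)$.

At this fixed point, $r\chi(r)=0$ on $\{\rho<0\}\cup\{\rho>2\}$. Testing with
$\min\{\rho,0\}$ and with $(\rho-2)_+$ shows that $0\le\rho\le2$. Hence
$r=\rho$, and $(\rho,\varphi)$ is the required pair. The last assertion
follows from Proposition~\ref{prophjb} with $K_0=|H_n(0)|+\|f\|_{L^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We let $n\to\infty$ in Proposition~\ref{propapprox}, extracting subsequences
without relabeling. Constants do not depend on $n$. We will often use that
\begin{equation}\label{support}
p_n=0\quad\text{and}\quad b_n=\nabla p_n=0
\qquad\text{a.e.\ on }\{\rho_n\le1\}.
\end{equation}
Lemma~\ref{lemdual} will be applied to $\varphi_n$ in two ways. In the
\emph{weighted} form, the density is $\rho_n$, the drift is $V_n-b_n$, and
$\ell$ equals
\[
\ell_n=f(x,\rho_n)+\chi(\rho_n)\big(\nabla H_n(\nabla\varphi_n)\cdot
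\nabla\varphi_n-H_n(\nabla\varphi_n)\big).
\]
In the \emph{unweighted} form, the density is $1$, the drift and the flux are
$0$, and $\ell$ equals
\[
\ell_n^0=f(x,\rho_n)-\chi(\rho_n)H_n(\nabla\varphi_n)-b_n\cdot\nabla\varphi_n.
\]
By \eqref{Hn}, there is $C_0$ such that
\begin{equation}\label{ell}
|\ell_n|\le C_0(1+|\nabla\varphi_n|^2),\qquad
|\ell_n^0|\le C_0(1+|\nabla\varphi_n|^2)+|b_n\cdot\nabla\varphi_n|.
\end{equation}

\step{1}{A priori estimates}

Take $z=0$ and $\Phi(s)=e^{\lambda s}$ with $\nu\lambda=C_0+2$. Since
$\varphi_n$ is uniformly bounded, the weighted form of \eqref{dual} gives
$\int_Q\rho_n|\nabla\varphi_n|^2\le C$, and hence $\int_Q\rho_n|V_n|^2\le C$.

We next test the equation for $\rho_n$ with $P_n(\rho_n)$. The primitive
$\int_0^rP_n$ is non-negative and vanishes at $r=\rho_0$, and
$\nabla\rho_n\cdot\nabla p_n\ge0$. Therefore
\[
\int_Q\rho_n\,b_n\cdot\nabla p_n\le\int_Q\rho_nV_n\cdot\nabla p_n.
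\]
We have $V_n\cdot\nabla p_n\le\frac12b_n\cdot\nabla p_n+\frac12|V_n|^2$.
Indeed, this is Young's inequality where $|\nabla p_n|\le2n$, and elsewhere it
follows from $|V_n|\le n$ and $b_n\cdot\nabla p_n=2n|\nabla p_n|$. With
\eqref{support}, we get $\int_Qb_n\cdot\nabla p_n\le C$. By the definition of
$\Pi_n$, this yields
\begin{equation}\label{bn}
\|b_n\|_{L^2(Q)}\le C,\qquad\|\nabla p_n-b_n\|_{L^1(Q)}\le C/n.
\end{equation}

Thus $\rho_n(V_n-b_n)$ is bounded in $L^2(Q)$. Testing with $\rho_n$ bounds
$\nabla\rho_n$, and hence $J_n$, in $L^2(Q)$. Finally, we use the unweighted
form of \eqref{dual} with the same $z$ and $\Phi$. Since
$|b_n\cdot\nabla\varphi_n|\le|b_n|^2+|\nabla\varphi_n|^2$, it bounds
$\nabla\varphi_n$ in $L^2(Q)$. By \eqref{hjbn}, $\partial_t\varphi_n$ is then
bounded in $L^2((H^1)')+L^1(Q)$.

By \cite[Corollary~4]{Sim}, we may assume that $\rho_n\to\rho$ and
$\varphi_n\to\varphi$ a.e.\ in $Q$ and weakly in $L^2(H^1)$. We may also
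assume that $b_n\rightharpoonup b$, $J_n\rightharpoonup J$, and
$-\nabla H_n(\nabla\varphi_n)\rightharpoonup V$ weakly in $L^2(Q)$.

\step{2}{The limit pressure}

Since $\rho_n(t)$ has mass $m$, the function $p_n(t)$ vanishes on a set of
measure at least $|\Omega|-m>0$. With $s=1+1/d$, the Poincar\'e--Sobolev
inequality gives
\[
\|p_n(t)\|_{L^s(\Omega)}\le C\|b_n(t)\|_{L^2(\Omega)}
+C\|\nabla p_n(t)-b_n(t)\|_{L^1(\Omega)}.
\]
For a measurable set $S\subset Q$ with time sections $S_t$, we deduce from
\eqref{bn} that
\[
\int_Sp_n\le C\Big(\int_0^T|S_t|^{2/(d+1)}\dd t\Big)^{1/2}+\frac Cn.
\]
Hence $(p_n)$ is bounded in $L^1(Q)$ and uniformly integrable, and we may
assume $p_n\rightharpoonup p\ge0$ weakly in $L^1(Q)$. By \eqref{bn},
$\nabla p=b$.

The inequality $n(\rho_n-1)_+\le p_n+1$ gives $\rho\le1$. In the identity
$p_n(1-\rho_n)_+=0$, the second factor is bounded and converges a.e., so
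$p(1-\rho)=0$. In particular, $p(t)$ vanishes on a set of measure at least
$|\Omega|-m$, and Poincar\'e's inequality gives $p\in L^2(H^1)$.

\step{3}{Strong convergence of $\nabla\varphi_n$ with weight $\rho_n$}

For $k\in\mathbb N$, define as in \cite{Lan}
\[
z_k(t)=e^{-k(T-t)}g+\int_t^Tke^{-k(\tau-t)}\varphi(\tau)\dd\tau.
\]
These functions belong to $H^1(Q)$ and are uniformly bounded. They satisfy
\[
z_k(T)=g,\qquad\partial_tz_k=k(z_k-\varphi),\qquad
z_k\to\varphi\ \text{ in }L^2(H^1).
\]
Let $\Phi(s)=\cosh(\lambda s)-1$, with $\lambda$ now so large that
$\nu\Phi''-2C_0|\Phi'|\ge1$ on $\R$. We apply the weighted form of
\eqref{dual} with $z=z_k$ and $w_n=\varphi_n-z_k$. Its left-hand side is
non-positive, because $w_n(T)=0$ and $\Phi\ge0=\Phi(0)$. Writing
$\nabla\varphi_n=\nabla w_n+\nabla z_k$ and using \eqref{ell}, we obtain
\begin{multline}\label{landes}
\int_Q\rho_n|\nabla w_n|^2\le
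-\nu\int_Q\rho_n\Phi''(w_n)\nabla z_k\cdot\nabla w_n
+C_0\int_Q\rho_n|\Phi'(w_n)|\big(1+2|\nabla z_k|^2\big)\\
+\int_Q\Phi'(w_n)\,J_n\cdot\nabla z_k
+\int_Q\rho_n\Phi'(w_n)\,\partial_tz_k.
\end{multline}

Fix $k$ and let $n\to\infty$. Each term on the right contains at most one
weakly converging factor, namely $\nabla w_n$ or $J_n$. The other factors that
depend on $n$ are bounded and converge a.e. The right-hand side therefore
converges to the same expression with $\rho$, $J$, and $\varphi-z_k$ in place
of $\rho_n$, $J_n$, and $w_n$. The last term becomes
\[
-k\int_Q\rho\,\Phi'(\varphi-z_k)(\varphi-z_k)\le0.
\]
The other three tend to $0$ as $k\to\infty$, because
$\nabla z_k\to\nabla\varphi$ in $L^2(Q)$, while $\Phi'(\varphi-z_k)$ is
bounded and tends to $0$ in measure. Since $\rho_n\le2$, it follows that
\begin{equation}\label{weighted}
\int_Q\rho_n|\nabla\varphi_n-\nabla\varphi|^2\longrightarrow0.
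\end{equation}

\step{4}{Removal of the weight}

By \eqref{support}, \eqref{bn}, and \eqref{weighted},
\begin{equation}\label{product}
b_n\cdot(\nabla\varphi_n-\nabla\varphi)\longrightarrow0\qquad\text{in }L^1(Q).
\end{equation}
We repeat Step~3 with the unweighted form of \eqref{dual}. This gives
\eqref{landes} with $1$ and $0$ in place of $\rho_n$ and $J_n$, and with the
additional term $\int_Q|\Phi'(w_n)|\,|b_n\cdot\nabla\varphi_n|$ on the right.
By \eqref{product} and \eqref{bn}, the upper limit of this term as
$n\to\infty$ is at most $C\|\Phi'(\varphi-z_k)\nabla\varphi\|_{L^2}$, which
tends to $0$ as $k\to\infty$. Hence $\nabla\varphi_n\to\nabla\varphi$ strongly
in $L^2(Q)$.

\step{5}{Passage to the limit}

Since $\rho\le1$, we have $\chi(\rho_n)\to1$ a.e. Thus
$J=\rho(V-\nabla p)-\nu\nabla\rho$, and $(\rho,p)$ is a constrained flow with
desired velocity $V$. By Step~4 and \eqref{Hn},
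$H_n(\nabla\varphi_n)\to H(\nabla\varphi)$ in $L^1(Q)$. For each
$\xi\in\mathbb Q^d$, the inequality
\[
H_n(\xi)\ge H_n(\nabla\varphi_n)
+\nabla H_n(\nabla\varphi_n)\cdot(\xi-\nabla\varphi_n)
\]
passes to the weak limit in $L^1(Q)$, and so
$-V\in\partial H(\nabla\varphi)$ a.e.

By \eqref{product},
$b_n\cdot\nabla\varphi_n\rightharpoonup\nabla p\cdot\nabla\varphi$ weakly in
$L^1(Q)$. We can therefore pass to the limit in \eqref{hjbn}, and we obtain
\eqref{hjbweak} for test functions with $\eta(0)=0$. In particular, $\varphi$
is a bounded solution of a heat equation with source in $L^1(Q)$, so it
belongs to $C^0(L^2)$. A cut-off near $t=0$ then gives \eqref{hjbweak} for all
$\eta$.
\end{proof}

\section{The MFG system without diffusion}\label{secfirst}

We turn to \eqref{first}. As usual for first order MFGs with local
interactions \cite{Car,CMS}, the value function is required to be a
subsolution everywhere and a solution where the agents are.

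\begin{definition}\label{def1}
A triple $(\rho,p,\varphi)$ is a \emph{weak solution} of \eqref{first} if
$\varphi$ is Lipschitz on $\overline Q$ with $\varphi(T)=g$, the pair
$(\rho,p)$ is a constrained flow with $\nu=0$ and desired velocity
$-\nabla\varphi$, and
\begin{equation}\label{hjfirst}
-\partial_t\varphi+\tfrac12|\nabla\varphi|^2+\nabla p\cdot\nabla\varphi\le f
\qquad\text{a.e.\ in }Q,
\end{equation}
with equality a.e.\ on $\{\rho>0\}$.
\end{definition}

Such solutions are equilibria, again by Proposition~\ref{propnash}. In the
rest of this section, $\Omega=(0,R)$, the functions $f,g:[0,R]\to\R$ are
Lipschitz, and
\[
\Lambda=\Lip(g)+T\Lip(f).
\]

\begin{theorem}\label{thm1}
Under these assumptions and \eqref{rho0}, System~\eqref{first} has a weak
solution such that $|\partial_x\varphi|\le\Lambda$ and
$|\partial_xp|\le2\Lambda$.

It is the limit of weak solutions $(\rho_n,p_n,\varphi_n)$ of \eqref{second},
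with $H(\xi)=\xi^2/2$ and $\nu=\nu_n\to0$, in the following sense:
$\varphi_n\to\varphi$ uniformly, $(\rho_n,p_n)\rightharpoonup(\rho,p)$
weakly-$*$ in $L^\infty(Q)$, and
$\int_Q\rho_n|\partial_x\varphi_n-\partial_x\varphi|^2\to0$.
\end{theorem}

Let us explain informally why Lipschitz bounds are not enough. For a pressure
$q(x)$, the cost of the effort along a path $y$ is
\[
\tfrac12|y'+q'(y)|^2=\tfrac12|y'|^2+\tfrac{\mathrm d}{\mathrm dt}q(y)
+\tfrac12|q'(y)|^2.
\]
A sawtooth pressure of tiny amplitude therefore acts as a price
$\frac12|q'|^2$. If such oscillations developed as $\nu\to0$, the limit would
contain a price as in \cite{CMS} and would not solve \eqref{first}. We will
rule them out by separate arguments on $\{\rho<1\}$ and on $\{\rho=1\}$.

\subsection{Estimates independent of the viscosity}

\begin{lemma}\label{lemlip}
For every $\nu>0$, System~\eqref{second} with $H(\xi)=\xi^2/2$ has a weak
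solution such that $\varphi\in\W$,
\[
|\partial_x\varphi|\le\Lambda,\qquad|\partial_xp|\le2\Lambda,\qquad
0\le p\le2\Lambda R,
\]
and, in the sense of distributions in $Q$,
\begin{equation}\label{compl}
\partial_x\big(p\,(\partial_x\varphi+\partial_xp)\big)
=\partial_xp\,(\partial_x\varphi+\partial_xp).
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde H(\xi)=\max_{|\alpha|\le\Lambda}\{\alpha\xi-\alpha^2/2\}$.
This function is even and convex, it equals $\xi^2/2$ on
$[-\Lambda,\Lambda]$, and its derivative is $1$-Lipschitz and bounded by
$\Lambda$. Let $(\rho,p,\varphi)$ be given by Theorem~\ref{thm2} for the
Hamiltonian $\widetilde H$. We write $a=\partial_x\varphi$, so that
$V=-\widetilde H'(a)$.

\step{1}{Bound on the pressure}

Fix a time at which \eqref{orth} holds and $p(t)\in\mathcal P_t$. Then $p(t)$
is continuous on $[0,R]$, and it vanishes somewhere because $m<R$. Let $I$ be
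a connected component of $\{x\in[0,R]:p(t,x)>0\}$. Using in \eqref{orth}
functions $q$ supported in $I$, we find that $V-\partial_xp$ equals a constant
$c_I$ on $I$, and that $c_I=0$ if $I$ contains $0$ or $R$. In the remaining
case, $p(t)$ vanishes at both ends of $I$, and $c_I$ is the average of $V$
over $I$. Hence $|c_I|\le\Lambda$, and the bounds on $\partial_xp$ and $p$
follow.

Consequently $\widetilde H(a)+a\,\partial_xp\in L^2(Q)$, and so
$\varphi\in\W$. In particular, $a\in L^2(H^1_0)\cap C^0(L^2)$ and
$|\partial_xV|\le|\partial_xa|$.

\step{2}{A one-sided bound on $\partial_{xx}p$}

We claim that, for a.e.\ $t$,
\begin{equation}\label{pxx}
\int_\Omega\partial_xp\,\partial_xw\le\int_\Omega|\partial_xa|\,w
\qquad\text{for all }w\in H^1_0(\Omega)\text{ with }w\ge0.
\end{equation}
On a component $I$ with endpoints $x_1<x_2$, we have
$\partial_xp=V-c_I\in H^1(I)$, so
\[
\int_I\partial_xp\,\partial_xw
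=\big[w\,\partial_xp\big]_{x_1}^{x_2}-\int_Iw\,\partial_xV.
\]
At $x_2$, either $w=0$, or $p=0$ and the left derivative of $p$ is
non-positive. The situation at $x_1$ is symmetric, so the boundary term is
non-positive. Summing over the components gives \eqref{pxx}.

\step{3}{Bound on $\partial_x\varphi$}

Differentiating the equation for $\varphi$, we have, in $L^2(H^{-1})$,
\[
-\partial_ta-\nu\partial_{xx}a
+\partial_x\big(\widetilde H(a)+a\,\partial_xp\big)=f'.
\]
Let $l(t)=\Lip(g)+(T-t)\Lip(f)\in[0,\Lambda]$. Fix a sign and set
$w=(\pm a-l)_+\in L^2(H^1_0)$. Testing with $\pm w$ gives
\begin{multline*}
-\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega w^2
+\nu\int_\Omega|\partial_xw|^2\\
=\pm\int_\Omega\widetilde H(l+w)\,\partial_xw
+\int_\Omega(l+w)\,\partial_xp\,\partial_xw+\int_\Omega(l'\pm f')\,w.
\end{multline*}
The first integral on the right vanishes, since its integrand is an exact
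derivative and $w=0$ on $\partial\Omega$. The third is non-positive. By
\eqref{pxx}, Step~1, and the identity $|\partial_xa|w=|\partial_xw|w$, the
second is at most $3\Lambda\int_\Omega w|\partial_xw|$. Young's inequality
yields
\[
-\frac{\mathrm d}{\mathrm dt}\int_\Omega w^2
\le\frac{9\Lambda^2}{2\nu}\int_\Omega w^2.
\]
Since $w(T)=0$, we get $w=0$. Thus $|a|\le\Lambda$, so
$\widetilde H(a)=a^2/2$ and $V=-a$, and our triple solves the system with the
quadratic Hamiltonian. Finally, \eqref{compl} is \eqref{orth} with
$q=p(t)\eta$, where $\eta\in C^\infty_c(\Omega)$ is non-negative.
\end{proof}

\subsection{The vanishing viscosity limit}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\nu_n\to0$ with $0<\nu_n<R$, and let $(\rho_n,p_n,\varphi_n)$ be given by
Lemma~\ref{lemlip}. We set
\[
a_n=\partial_x\varphi_n,\qquad b_n=\partial_xp_n,\qquad
J_n=-\rho_na_n-b_n-\nu_n\partial_x\rho_n.
\]
Lemma~\ref{lemdual} applies to $(\rho_n,\varphi_n)$ with the bounded drift
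$-a_n-b_n$, the flux $J_n$, and $\ell=\frac12a_n^2+f$. We also introduce the
cumulative mass $M_n(t,x)=\int_0^x\rho_n(t,x')\dd x'$. By \eqref{cont}, it
belongs to $H^1(Q)$ and
\begin{equation}\label{mass}
\partial_xM_n=\rho_n,\qquad\partial_tM_n=-J_n.
\end{equation}

\step{1}{Compactness}

Let $v$ be either $\varphi_n$ or $M_n$. Then $|\partial_xv|\le C$ and
$|\partial_tv\pm\nu_n\partial_{xx}v|\le C$, with the appropriate sign. The
average of $v$ over any interval of length $\nu_n$ is thus Lipschitz in time,
uniformly in $n$. It follows that
\[
|v(t,x)-v(t',x')|\le C\big(|t-t'|+|x-x'|+\nu_n\big).
\]
Along a subsequence, $\varphi_n\to\varphi$ and $M_n\to M$ uniformly on
$\overline Q$, where $\varphi$ and $M$ are Lipschitz and $\varphi(T)=g$. Then
$\rho_n(t)\rightharpoonup\rho(t):=\partial_xM(t)$ weakly-$*$ for every $t$.

We may also assume that $p_n\rightharpoonup p$ weakly-$*$ in $L^\infty(Q)$,
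and that each of the finitely many bounded products appearing below has a
weak-$*$ limit, denoted by an overline. We write $a=\partial_x\varphi$ and
$b=\partial_xp$, which are the weak-$*$ limits of $a_n$ and $b_n$. For smooth
$\eta$, an integration by parts shows that
$\nu_n\int_\Omega\partial_x\rho_n\,\partial_x\eta=O(\nu_n)$. Hence $\rho$
solves the continuity equation with $\rho(0)=\rho_0$ and flux
\[
J=-\overline{\rho_na_n}-b=-\partial_tM.
\]
Since $M_n-M$ vanishes at $x=0$ and $x=R$,
\[
\int_Qp_n(1-\rho)=\int_Qp_n(\rho_n-\rho)=-\int_Qb_n(M_n-M)\longrightarrow0.
\]
As $p\ge0$ and $0\le\rho\le1$, we obtain $p(1-\rho)=0$, and so $\rho b=b$.

\step{2}{Two relations between the defects}

Define
\[
D=\overline{(a_n-a)^2},\qquad E=\overline{\rho_n(a_n-a)^2},\qquad
K=\overline{(a_n-a)b_n},
\]
so that $0\le E\le D$, and let
\[
Z=\partial_t\varphi-\tfrac12a^2-ab+f.
\]
Passing to the limit in the equation for $\varphi_n$, in the sense of
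distributions, gives
\begin{equation}\label{rel1}
Z=\tfrac12D+K.
\end{equation}

On the other hand, \eqref{cont} and \eqref{dualloc} give
\[
\partial_t(\rho_n\varphi_n)+\partial_x(J_n\varphi_n)
=-\rho_n\big(\tfrac12a_n^2+f\big)-\nu_n\partial_x(\rho_na_n).
\]
Here
$J_n\varphi_n=-(\rho_na_n+b_n)\varphi_n-\nu_n\partial_x(\rho_n\varphi_n)
+\nu_n\rho_na_n$ converges to $J\varphi$ in the sense of distributions. Since
$\varphi$ is Lipschitz and $\partial_t\rho+\partial_xJ=0$, the limit identity
reads
\[
\rho\,\partial_t\varphi+Ja=-\tfrac12\overline{\rho_na_n^2}-\rho f
\qquad\text{a.e.\ in }Q.
\]
We substitute $\overline{\rho_na_n^2}=E+2a\,\overline{\rho_na_n}-\rho a^2$ and
the expression for $J$, and we use $\rho b=b$. The result is
\begin{equation}\label{rel2}
\rho Z=-\tfrac12E.
\end{equation}

It now suffices to prove that
\begin{equation}\label{goal}
Z\ge0\qquad\text{a.e.\ in }Q.
\end{equation}
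Indeed, \eqref{goal} is \eqref{hjfirst}, and together with \eqref{rel2} it
forces $\rho Z=0$ and $E=0$. The first identity is the equality in
\eqref{hjfirst} on $\{\rho>0\}$. The second gives
$\int_Q\rho_n(a_n-a)^2\to0$, hence $\overline{\rho_na_n}=\rho a$ and
$J=-\rho(a+b)$.

\step{3}{The unsaturated region}

Let $F=\overline{p_n(a_n+b_n)}$. We have $|F|\le3\Lambda p$ and, by
\eqref{compl},
\[
\partial_xF=\overline{b_n(a_n+b_n)}=K+ab+\overline{b_n^2}\in L^\infty(Q).
\]
On $\{\rho<1\}$, both $p$ and $F$ vanish a.e., and hence so do $b$ and
$\partial_xF$. Thus $-K=\overline{b_n^2}\ge0$ a.e.\ on this set. Since $b_n=0$
a.e.\ on $\{\rho_n<1\}$, we have
\[
-(a_n-a)b_n\le\tfrac12\rho_n(a_n-a)^2+\tfrac12b_n^2.
\]
In the limit, this gives $0\le-K\le E$ a.e.\ on $\{\rho<1\}$. By \eqref{rel1}
and $D\ge E$, we get $Z\ge-E/2$ there. Then \eqref{rel2} yields $E\le\rho E$,
so that $E=0$ and $K=0$. Therefore $Z=D/2\ge0$ a.e.\ on $\{\rho<1\}$.

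\step{4}{The saturated region: a test function of the mass variable}

We have $|a-\overline{\rho_na_n}|\le\Lambda(1-\rho)$, so $J=-a-b$ a.e.\ on
$\{\rho=1\}$. By Rademacher's theorem, at almost every point $(t_0,x_0)\in Q$
of this set, $\varphi$ and $M$ are differentiable and
\[
\partial_x\varphi=a,\qquad\partial_xM=1,\qquad\partial_tM=a+b.
\]
We fix such a point. In this step, $a$, $b$, $\partial_t\varphi$, and $Z$
denote the values at $(t_0,x_0)$.

Let $y_0=M(t_0,x_0)$ and, for $(t,y)\in[0,T]\times[0,m]$, define
\[
U(t,y)=\max\{\varphi(t,x):x\in[0,R],\ M(t,x)=y\},\qquad
r=|(t-t_0,y-y_0)|.
\]
The function $M(t_0,\cdot)$ is non-decreasing and has derivative $1$ at $x_0$,
so it takes the value $y_0$ only at $x_0$. By continuity, the solutions $x$ of
$M(t,x)=y$ tend to $x_0$ as $r\to0$. The differentiability of $M$ then shows
that all of them satisfy
\[
x-x_0=y-y_0-(a+b)(t-t_0)+o(r).
\]
Hence $U=A+o(r)$, where
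\[
A(t,y)=\varphi(t_0,x_0)+\big(\partial_t\varphi-a(a+b)\big)(t-t_0)+a(y-y_0).
\]
As $U$ is bounded, there is a continuous non-decreasing function $\omega$ with
$\omega(0)=0$ such that $U\le A+r\omega(r)$ everywhere. The function
\[
\psi(t,y)=A(t,y)+\int_0^{2r}\omega(s)\dd s+r^2
\]
is of class $C^1$, satisfies $\psi\ge U+r^2$, and agrees with $A$ to first
order at $(t_0,y_0)$.

Consider now the continuous functions on $\overline Q$
\[
\Theta=\varphi-\psi(t,M),\qquad
\Gamma=-\partial_t\psi(t,M)-\tfrac12|\partial_y\psi(t,M)|^2-f.
\]
By construction, $\Theta$ vanishes at $(t_0,x_0)$ and is negative elsewhere,
and $\Gamma(t_0,x_0)=-Z$.

\step{5}{The saturated region: an exponential weight}

Define $\Theta_n$ and $\Gamma_n$ by the same formulas, with $\varphi_n$ and
$M_n$ in place of $\varphi$ and $M$. They converge uniformly to $\Theta$ and
$\Gamma$. We apply \eqref{dual} with $z=\psi(t,M_n)$ and
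$\Phi(s)=\nu_ne^{s/\nu_n}$, for which $\nu_n\Phi''=\Phi'$. By \eqref{mass},
\[
\partial_xz=\rho_n\partial_y\psi,\qquad
\rho_n\partial_tz+J_n\partial_xz=\rho_n\partial_t\psi,
\]
where the derivatives of $\psi$ are evaluated at $(t,M_n)$. The flux thus
disappears from \eqref{dual}, which becomes
\[
\nu_n\Big[\int_\Omega\rho_ne^{\Theta_n/\nu_n}\Big]_0^T
=\int_Q\rho_ne^{\Theta_n/\nu_n}
\Big(\tfrac12a_n^2-\rho_na_n\partial_y\psi-f-\partial_t\psi\Big).
\]
Since $0\le\rho_n\le1$, we have
$\frac12a_n^2-\rho_na_n\partial_y\psi\ge-\frac12|\partial_y\psi|^2$. Therefore
\begin{equation}\label{expo}
\int_Q\rho_ne^{\Theta_n/\nu_n}\,\Gamma_n
\le\nu_n\int_\Omega\rho_n(T)\,e^{\Theta_n(T)/\nu_n}.
\end{equation}

Suppose that $\Gamma(t_0,x_0)>0$. Choose $\gamma>0$ and an open neighborhood
$N\subset Q$ of $(t_0,x_0)$ on which $\Gamma\ge2\gamma$. Then choose
$\delta>0$ such that $\Theta\le-4\delta$ on $\overline Q\setminus N$, and a
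neighborhood $N'\subset N$ of $(t_0,x_0)$ on which $\Theta\ge-\delta$. For
large $n$, we have $\Gamma_n\ge\gamma$ on $N$, $\Theta_n\le-3\delta$ on
$\overline Q\setminus N$, and $\Theta_n\ge-2\delta$ on $N'$. Then \eqref{expo}
gives
\[
\gamma\,e^{-2\delta/\nu_n}\int_{N'}\rho_n\le Ce^{-3\delta/\nu_n},
\]
and so $\int_{N'}\rho=0$. However, for small $\varepsilon>0$, the quantity
$M(t,x_0+\varepsilon)-M(t,x_0-\varepsilon)$ is positive at $t=t_0$, hence for
$t$ close to $t_0$. This means that $\int_{N'}\rho>0$, a contradiction.

We conclude that $Z(t_0,x_0)=-\Gamma(t_0,x_0)\ge0$. Together with Step~3, this
proves \eqref{goal} and the theorem.
\end{proof}

\begin{remark}
The restriction to $d=1$ is used in an essential way twice. In
Lemma~\ref{lemlip}, the divergence-free field $V-\nabla p$ is constant on each
component of $\{p>0\}$. In Steps~4 and~5, the cumulative mass is a coordinate
that is transported by the flow and has gradient at most $1$. We have no
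substitute for these facts when $d\ge2$.
\end{remark}

\appendix

\section{Weak solutions are equilibria}

Since $\nabla p$ is only defined almost everywhere, we test optimality against
deviations of groups of agents with a bounded density $\sigma$. The group may
be concentrated initially on an arbitrarily small set of positive measure. It
takes $\rho$ and $p$ as given and is \emph{not} subject to the constraint
$\sigma\le1$. Let $L(\alpha)=\sup_\xi\{-\alpha\cdot\xi-H(\xi)\}$. When
$\nu=0$, it is understood that $H(\xi)=\frac12|\xi|^2$, $V=-\nabla\varphi$,
and $f=f(x)$.

We call $(\sigma,\alpha)$ \emph{admissible} if $\sigma\in L^\infty(Q)$,
$\sigma\ge0$, $\nu\sigma\in L^2(H^1)$, $\sigma|\alpha|^2\in L^1(Q)$, and
$\sigma$ solves the continuity equation with flux
$\sigma(\alpha-\nabla p)-\nu\nabla\sigma$. Its cost is
\[
\mathcal C(\sigma,\alpha)
=\int_{\{\sigma>0\}}\sigma\big(L(\alpha)+f(x,\rho)\big)
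+\int_\Omega g\,\sigma(T).
\]

\begin{proposition}\label{propnash}
Let $(\rho,p,\varphi)$ be a weak solution in the sense of
Definition~\ref{def2} or Definition~\ref{def1}. Then every admissible pair
satisfies
\[
\mathcal C(\sigma,\alpha)\ge\int_\Omega\varphi(0)\sigma(0),
\]
and equality holds for the admissible pair $(\rho,V)$.
\end{proposition}

\begin{proof}
We show that
\begin{equation}\label{verif}
\int_\Omega\varphi(0)\sigma(0)\le\int_\Omega g\,\sigma(T)
+\int_Q\sigma\big(f-\alpha\cdot\nabla\varphi-H(\nabla\varphi)\big),
\end{equation}
with equality if $\sigma=\rho$. The result then follows from
$-\alpha\cdot\nabla\varphi-H(\nabla\varphi)\le L(\alpha)$, which is an
equality when $-\alpha\in\partial H(\nabla\varphi)$.

If $\nu=0$, we use the Lipschitz function $\varphi$ as a test function in the
equation for $\sigma$, and we apply \eqref{hjfirst} and its equality case.

If $\nu>0$, we extend $\sigma$ by reflection across $t=0$ and $t=T$, and we
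mollify it in time. The resulting functions $\sigma_\varepsilon$ are uniformly
bounded and converge to $\sigma$ in $L^2(H^1)\cap C^0(L^2)$. Moreover,
$\partial_t\sigma_\varepsilon\to\partial_t\sigma$ in $L^2((H^1)')$, so that
\[
\int_Q\varphi\,\partial_t\sigma_\varepsilon\longrightarrow
\int_Q\big(\sigma(\alpha-\nabla p)-\nu\nabla\sigma\big)\cdot\nabla\varphi.
\]
We take $\eta=\sigma_\varepsilon$ in \eqref{hjbweak} and let
$\varepsilon\to0$. The terms containing $\nu$ and $\nabla p$ cancel, and we
obtain \eqref{verif} with equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
Y.~Achdou and A.~Porretta.
Mean field games with congestion.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35(2):443--480, 2018.

\bibitem{BMP}
L.~Boccardo, F.~Murat, and J.-P. Puel.
Existence results for some quasilinear parabolic equations.
\emph{Nonlinear Anal.}, 13(4):373--392, 1989.

\bibitem{Car}
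P.~Cardaliaguet.
Weak solutions for first order mean field games with local coupling.
In \emph{Analysis and geometry in control theory and its applications},
pages 111--158. Springer, 2015.

\bibitem{CMS}
P.~Cardaliaguet, A.~R. M\'esz\'aros, and F.~Santambrogio.
First order mean field games with density constraints: pressure equals price.
\emph{SIAM J. Control Optim.}, 54(5):2672--2709, 2016.

\bibitem{Dav}
E.~B. Davies.
Explicit constants for Gaussian upper bounds on heat kernels.
\emph{Amer. J. Math.}, 109(2):319--333, 1987.

\bibitem{DM}
S.~Di~Marino and A.~R. M\'esz\'aros.
Uniqueness issues for evolution equations with density constraints.
\emph{Math. Models Methods Appl. Sci.}, 26(9):1761--1783, 2016.

\bibitem{DMS}
R.~Ducasse, G.~Mazanti, and F.~Santambrogio.
Second order local minimal-time mean field games.
arXiv preprint, May 2020.

\bibitem{EIJU}
H.~Ennaji, N.~Igbida, G.~Jradi, and J.~M. Urbano.
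A coupled prediction-correction Hughes' model for congested crowd motion.
arXiv:2606.02899, 2026.

\bibitem{Eva}
L.~C. Evans.
Adjoint and compensated compactness methods for Hamilton--Jacobi PDE.
\emph{Arch. Ration. Mech. Anal.}, 197(3):1053--1088, 2010.

\bibitem{HMC}
M.~Huang, R.~P. Malham\'e, and P.~E. Caines.
Large population stochastic dynamic games: closed-loop McKean--Vlasov systems
and the Nash certainty equivalence principle.
\emph{Commun. Inf. Syst.}, 6(3):221--251, 2006.

\bibitem{Lan}
R.~Landes.
On the existence of weak solutions for quasilinear parabolic initial-boundary
value problems.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 89:217--237, 1981.

\bibitem{LL}
J.-M. Lasry and P.-L. Lions.
Mean field games.
\emph{Jpn. J. Math.}, 2(1):229--260, 2007.

\bibitem{LS}
H.~Lavenant and F.~Santambrogio.
New estimates on the regularity of the pressure in density-constrained mean
field games.
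\emph{J. Lond. Math. Soc. (2)}, 100(2):644--667, 2019.

\bibitem{Lio}
J.-L. Lions.
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non
lin\'eaires}.
Dunod, Paris, 1969.

\bibitem{MRS}
B.~Maury, A.~Roudneff-Chupin, and F.~Santambrogio.
A macroscopic crowd motion model of gradient flow type.
\emph{Math. Models Methods Appl. Sci.}, 20(10):1787--1821, 2010.

\bibitem{MS}
A.~R. M\'esz\'aros and F.~Santambrogio.
Advection-diffusion equations with density constraints.
\emph{Anal. PDE}, 9(3):615--644, 2016.

\bibitem{MSi}
A.~R. M\'esz\'aros and F.~J. Silva.
A variational approach to second order mean field games with density
constraints: the stationary case.
\emph{J. Math. Pures Appl. (9)}, 104(6):1135--1159, 2015.

\bibitem{Por}
A.~Porretta.
Weak solutions to Fokker--Planck equations and mean field games.
\emph{Arch. Ration. Mech. Anal.}, 216(1):1--62, 2015.

\bibitem{San}
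F.~Santambrogio.
A modest proposal for MFG with density constraints.
\emph{Netw. Heterog. Media}, 7(2):337--347, 2012.

\bibitem{Sim}
J.~Simon.
Compact sets in the space $L^p(0,T;B)$.
\emph{Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\end{thebibliography}

\end{document}
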